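\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\begin{document}

\title{\Large\bf Exact Extraction of Messages Masked by Hyperchaotic
Time-delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a message masked by a scalar time-delay system can be
extracted with vanishing error from the transmitted signal alone. The
nonlinearity, the delay and the coupling are unknown, and the message need
be neither weak nor slow. It may be a sum of sinusoids or a digital signal of
any bit rate. We assume that the feedback is analytic, non-monotone and
nondegenerate, and that the entropy of the carrier exceeds the sum of its two
largest positive Lyapunov exponents. Where Pesin's formula holds, the last
condition says that at least three exponents are positive. The result covers
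additive and multiplicative masking and is illustrated with the Mackey-Glass
system.

\medskip
\noindent PACS number(s): 05.45.Vx, 05.45.Jn, 02.30.Ks
\end{abstract}

Synchronized chaos has long been studied as a means of hiding
messages~\cite{pc}. Low-dimensional carriers were soon unmasked by
forecasting~\cite{short}, and time-delay systems, which can have many
positive Lyapunov exponents, were put forward as a remedy~\cite{ml}. Zhou and
Lai~\cite{zl} showed by simulation that this remedy can fail. They fitted the
delay equation to the transmitted signal in the embedding of B\"unner
{\it et al.}~\cite{bunner} and read the message from the residual. Their
method needs a weak, slow message and returns it distorted. Later attacks
rebuild the transmitter by other means, including the statistics of extrema
and neural networks~\cite{pp,ud,ortin}. To our knowledge they rest on
numerical and laboratory evidence, and there is no proof that the
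transmitted signal determines the message, even a weak one.

Rigorous results exist for neighboring problems. Identifiability has been
studied for chaotic ciphers and for delay equations with a known
input~\cite{amb,jt}. Shumaylov {\it et al.}~\cite{shum} proved that chaos on
an attractor of large enough dimension determines an analytic ordinary
differential equation from one trajectory. Boussard {\it et al.}~\cite{bous}
identify a stochastic delay equation with known lags. In the last two works
the state is observed. An eavesdropper sees only a mixture of the state and
the input.

In this letter we prove that this mixture determines the message, the delay,
the coupling and the nonlinearity when the carrier is sufficiently
hyperchaotic. We also give an extraction procedure whose error tends to
zero. The idea that chaos favors uniqueness appears in Ref.~\cite{shum}, and
the separation of a zero-entropy signal from a random one goes back to
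Furstenberg~\cite{furst}. His filtering theorem does not apply here, because
the message drives the carrier.

We write $x_\tau=x(t-\tau)$, and likewise for other functions of time. The
transmitter and the transmitted signal $s$ are
\begin{equation}
\dot x=f(x,x_\tau)+kI,\qquad s=x+\psi(I), \label{true}
\end{equation}
where $I$ is the message and $\tau>0$. Scheme I of Ref.~\cite{zl} has
$\psi(I)=I$. Scheme II is $\dot x=f(x,x_\tau)+kIx$, $s=x(1+I)$. For $x>0$ and
$I>-1$ it takes the form (\ref{true}) in the variables $\log x$ and $\log s$,
with $\psi(I)=\log(1+I)$ and with $f(u,w)$ replaced by $e^{-u}f(e^u,e^w)$.

We take $(x,I)$ to be a stationary ergodic process with continuous paths and
$I$ nonconstant. The carrier stays in a compact part of an open interval $X$.
All messages, true or trial, stay in a compact part of the domain of $\psi$.
The function $f$ is real analytic on $X\times X$. With subscripts 1 and 2
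denoting partial derivatives, we assume:
\begin{itemize}
\item[(F1)] $f(u,\cdot)$ is nonconstant for every $u$;
\item[(F2)] $f_2$ vanishes somewhere, as it does for non-monotone feedback;
\item[(F3)] the Hessian of $f$ annihilates neither $(1,1)$ nor $(1,-1)$
identically.
\end{itemize}
Condition (F3) excludes only a function of $u\pm w$ plus a linear function.

The variational equation of the carrier is
\begin{equation}
\dot v=\alpha v+Av_\tau,\qquad
\alpha=f_1(x,x_\tau),\quad A=f_2(x,x_\tau). \label{var}
\end{equation}
The state at time $t$ consists of the present value and the history of length
$\tau$, regarded as a point of $\mathbb R\times L^2(-\tau,0)$. Let $U_t$ be
the evolution operator of Eq.~(\ref{var}). The Lyapunov exponents are defined
by $\lambda_1+\dots+\lambda_j=\lim t^{-1}\log\|\wedge^jU_t\|$. Let $h(x|I)$
be the Kolmogorov-Sinai entropy per unit time of the carrier, given the whole
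message. With $\lambda^+=\max(\lambda,0)$, our hypothesis of hyperchaos is
\begin{equation}
\Delta:=h(x|I)-\Lambda>0,\qquad \Lambda:=\lambda_1^++\lambda_2^+ . \label{H}
\end{equation}
Pesin's formula $h(x|I)=\sum_i\lambda_i^+$ is expected for physical
attractors~\cite{er}. It turns (\ref{H}) into $\lambda_3>0$, but our proofs
do not use it.

The distortion in Ref.~\cite{zl} has a simple cause. Even with $f$ known
exactly, the residual in Scheme I is
\[
\dot s-f(s,s_\tau)=kI+\dot I-\alpha I-AI_\tau+O(I^2+I_\tau^2).
\]
Its relative deviation from $kI$ does not vanish for a longer record or a
weaker message. We therefore subtract a trial message $J$ before fitting, and
look for a trial key $(g,\sigma,\kappa)$ such that
\begin{equation}
\dot y=g(y,y_\sigma)+\kappa J,\qquad s=y+\psi(J). \label{trial}
\end{equation}
Here $g\in C^3(\mathbb R^2)$, $\sigma>0$ and $\kappa$ is real.

A wrong key and a wrong message might compensate each other. If $J$ is
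unrestricted they always can: in Scheme I, any stable linear receiver
$\dot y=-\mu y+(s-y)$ gives a solution with $J=s-y$. Some property of
messages must therefore be used.

We call a process $Z$ a {\it clock} for $J$ if $(J,Z)$ is stationary and
ergodic and, for each $n$, the restriction of $J$ to $[-n,n]$ is a measurable
function of the path of $Z$ and of an integer-valued variable $b_n(J,Z)$.
Every signal is a clock for itself, so every sum of sinusoids has a clock of
zero entropy. So does a digital signal
\begin{equation}
J(t)=\sum_n a_n\varphi(t-t_0-nt_1), \label{dig}
\end{equation}
with symbols $a_n$ from a finite alphabet and a continuous pulse $\varphi$ of
finite duration. Its clock is the phase $t-t_0$ modulo $t_1$, whatever the
bit rate and however random the symbols.

\begin{theorem}
Assume {\rm (F1)--(F3)} and {\rm (\ref{H})}. Let $(y,J)$ be continuous,
jointly stationary and ergodic with $(x,I)$, and satisfy
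Eq.~{\rm (\ref{trial})}. If $J$ has a clock of entropy less than $\Delta$,
then $\sigma=\tau$ and $y-x$ is constant. If $J$ also has the same mean as
$I$, then $J=I$, $\kappa=k$, and $g=f$ on the support of the law of
$(x,x_\tau)$.
\end{theorem}

The condition on the mean is needed because a constant can be moved from the
message to the carrier.

For the extraction, the eavesdropper chooses two sets. The first is a compact
set $\mathcal K$ of keys, in the topology of $C^3$ convergence on bounded
sets. It must contain a key that agrees with the true one on the range of the
carrier. Bounds on four derivatives of $g$ and on $\sigma$, $1/\sigma$ and
$\kappa$ suffice, so no formula for $f$ is required.

The second is a shift-invariant set $\mathcal C$ of signals, compact under
locally uniform convergence and containing the paths of $I$. Every ergodic
law on $\mathcal C$ must have the mean of $I$ and a clock of entropy below
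$\Delta$. For messages of mean zero, one example is the set of all sums of
at most $m$ sinusoids with bounded amplitudes and with frequencies in a
compact part of $(0,\infty)$. Another is the set of all signals (\ref{dig}),
with $t_1$ in a compact part of $(0,\infty)$ and $\varphi$ in a compact
family of pulses of zero area and bounded support. None of these bounds has
to be small.

The procedure has three steps.

(1) From the samples of a record of length $T$ we form an approximation
$\hat s$ of $s$. We require that it be bounded uniformly in $T$ and that its
mean-square error tend to zero as $T\to\infty$. Interpolation achieves this
when the sampling interval and the measurement error tend to zero.

(2) For each key in $\mathcal K$ and each $J\in\mathcal C$ we put
$y=\hat s-\psi(J)$ and compute
\begin{equation}
E=\frac1T\int_0^T\!\!\int_0^1\Big[y(t+\theta)-y(t)
-\int_t^{t+\theta}\!\big(g(y,y_\sigma)+\kappa J\big)\Big]^2d\theta\,dt .
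\end{equation}
The record is extended boundedly at its ends. No derivative of the data is
taken.

(3) We select any $(\hat g,\hat\sigma,\hat\kappa,\hat I)$ for which $E$ is
within $o(1)$ of its infimum. By compactness, a finite search suffices for
each $T$.

\begin{theorem}
Assume {\rm (F1)--(F3)} and {\rm (\ref{H})}. For every realization of $(x,I)$
whose time averages converge to the stationary law, and thus almost surely,
\[
\frac1T\int_0^T(\hat I-I)^2dt\to0,\qquad \hat\sigma\to\tau,\qquad
\hat\kappa\to k ,
\]
and $\hat g\to f$ uniformly on the support of the law of $(x,x_\tau)$.
\end{theorem}

\begin{proof}
Replacing $\hat s$ by $s$ changes $E$ by $o(1)$, uniformly on
$\mathcal K\times\mathcal C$. After this replacement the true key and message
give $E=0$, so the selected ones give $E\to0$. Every sequence $T\to\infty$
has a subsequence along which the keys converge and the time-averaged laws of
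the shifted paths $(x,I,\hat I)$ converge. The limit is a stationary law of
$(x,I,J)$ under which Eq.~(\ref{trial}) holds with the limiting key. Since
$(x,I)$ is ergodic, its law is unchanged in almost every ergodic component.
Theorem 1 applies to these components. It identifies the limiting key and
gives $J=I$, so the time average of $(\hat I-I)^2$ tends to zero.
\end{proof}

We now prove Theorem 1. We show that entropy above $\Lambda$ supplies three
independent perturbations of the carrier which respect both (\ref{true}) and
(\ref{trial}). We then show that two different delay equations cannot share
them.

Adjoin the clock $Z$, conditionally independent of the other processes given
$J$, and pass to a typical ergodic component. The laws of $(x,I,y,J)$ and
$(J,Z)$ are unchanged. With $M=(I,Z)$, the addition formula for entropy gives
\begin{equation}
h(x|M)\ge h(x|I)-h(Z)>\Lambda . \label{gap}
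\end{equation}
Put $\eta=y-x=\psi(I)-\psi(J)$. This function is $C^1$ with bounded
derivative, and
\begin{equation}
g(y,y_\sigma)-f(x,x_\tau)+\kappa J-kI-\dot\eta=0 . \label{rel}
\end{equation}

By an {\it expression} we mean a polynomial with integer coefficients in the
following quantities, taken at times in
$\mathbb Q+\mathbb Z\tau+\mathbb Z\sigma$: the values of $kI$, $\kappa J$ and
$\dot\eta$; $f$ and its derivatives at $(x,x_\tau)$; and $g$ and its
derivatives of order at most two at $(x+\eta,x_\sigma+\eta_\sigma)$. There
are countably many expressions. With $I$ and $J$ held fixed, an expression
$R$ is a $C^1$ function of finitely many values of $x$. Let $R'[v]$ be its
derivative in the direction $v$.

For each realization, let $V$ be the space of solutions $v$ of
Eq.~(\ref{var}) on $\mathbb R$ that are bounded on $(-\infty,0]$ and satisfy
$R'[v]=0$ for every expression $R$ vanishing at that realization. If the time
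translates of an expression vanish throughout an open interval, then by
continuity so do their derivatives along $V$. We refer to this as
{\it linearizing} the identity. It also applies to quotients with nonzero
denominators. Let $K$ bound $|f_1|$ and $|f_2|$ on a compact square
containing all pairs $(x,x_\tau)$.

\begin{lemma}
{\rm (a)} The solutions of Eq.~{\rm (\ref{var})} that are bounded in the past
form a space of dimension at most $1+6K\tau$.

{\rm (b)} An element of $V$ that vanishes on an open interval is zero.

{\rm (c)} If $\dim V\ge3$, then at each time in an open dense set the values
$v,v_\tau,v_{2\tau}$ of an element of $V$ can be prescribed arbitrarily.

{\rm (d)} Let $\dim V\ge3$. Suppose that an expression built from $\dot\eta$
and derivatives of $f$ involves the carrier only through
$(x,x_\tau,x_{2\tau})$, and vanishes on an open time interval. Then at each
of these times it vanishes identically as a function on $X^3$.
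\end{lemma}

\begin{proof}
(a) Put $\|v\|_t^2=\int_{-\infty}^te^{(r-t)/\tau}v(r)^2dr$. Integrate the
derivative of the integrand and use $\|v_\tau\|_t\le\sqrt e\,\|v\|_t$. This
gives $v(t)^2\le(1/\tau+6K)\|v\|_t^2$. Let $\mathbf v$ be a column of $m$
independent solutions and $G(t)$ their Gram matrix for this norm. It is
positive definite by forward uniqueness, and
\[
\frac{d}{dt}\log\det G=-\frac m\tau+\mathbf v^{\sf T}G^{-1}\mathbf v
\le\frac{1-m}{\tau}+6K .
\]
Since $\det G$ is bounded as $t\to-\infty$, the right side cannot be
negative.

(b) Let $v=0$ on an open interval $W$. Let $j(t)$ be the least $j\ge1$ with
$\partial_2^jf(x,x_\tau)\ne0$, which exists by (F1). It is constant near any
point where it attains its minimum over $W$. If that constant is 1,
Eq.~(\ref{var}) gives $v_\tau=0$ there. Otherwise the same conclusion follows
by linearizing $\partial_2^{j-1}f(x,x_\tau)=0$. The argument applies to every
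subinterval, so $v_\tau=0$ on $W$. By induction $v=0$ on $W-n\tau$ for all
$n\ge0$.

Fix $t_0\in W$. On $[0,\tau]$ the bounded function
$\rho(\theta)=\sup_{n\ge1}|v(t_0+\theta-n\tau)|$ obeys
$\rho(\theta)\le2K\int_0^\theta\rho$, so it vanishes. Hence $v=0$ up to time
$t_0$, and therefore always.

(c) Independence of the three evaluation functionals is an open condition in
time. If it is not dense, there are an interval and a $j\le2$ such that
$v,\dots,v_{(j-1)\tau}$ are independent there and $v_{j\tau}$ is a linear
combination of them with continuous coefficients. These $j$ quantities then
obey a closed linear ordinary differential equation. As $\dim V>j$, some
nonzero $v\in V$ makes them all vanish at one time. It then vanishes on the
interval, contrary to (b). For $j=0$ the contradiction is immediate.

(d) Linearizing and using (c) shows that the three partial derivatives vanish
on the interval. They are expressions of the same kind. Hence all derivatives
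vanish, and analyticity gives the claim.
\end{proof}

\begin{lemma}
With positive probability, $\dim V\ge3$ and $V$ contains an unbounded
function.
\end{lemma}

\begin{proof}
Suppose not. We adapt the covering arguments of Ruelle and
Katok~\cite{ruelle,katok} to obtain $h(x|M)\le\Lambda$, contrary to
(\ref{gap}). The events used below are formed from projections of Borel sets,
so they are measurable for the completed law.

Fix $\epsilon>0$. Enumerate the expressions, and define $V_j$ like $V$ but
with only the first $j$ of them. By Lemma 1(a) we can fix $j$ so that $V_j=V$
with probability above $1-\epsilon$. These $j$ expressions involve $J$ only
on some interval $(-n,n)$. The {\it label} of a realization consists of $b_n$
and the list of those among the $j$ expressions that vanish. Choose finitely
many labels, $n_1$ say, of total probability above $1-\epsilon$.

The elements of $V$ whose state at time 0 has norm at most 1 fill an
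ellipsoid at time $L$. Consider the largest number of points in it with
mutual distances at least $1/2$. If $\dim V\le2$, this number is at most a
constant times $\max(1,\|U_L\|,\|\wedge^2U_L\|)$. If all elements of $V$ are
bounded, it is bounded in $L$, by Lemma 1(a). For large $L$ it is therefore
at most
\[
N=e^{(\Lambda+\epsilon)L}
\]
with probability above $1-\epsilon$. Fix such an $L\ge2\tau$ for which
$2n_1<e^{\epsilon L}$ and the shift by $L$ is ergodic. The last requirement
excludes only countably many $L$.

Call two realizations $(\ell,r)$-neighbors if they have the same $M$ and the
same label, and their states are within $r$ at the times $0,-L,\dots,-\ell L$.
Take a realization for which $V_j=V$ and the bound $N$ holds. We claim that,
for large $\ell$ and all small $r$, it has at most $N$ neighbors whose states
at time $L$ have mutual distances at least $r/2$.

Otherwise take counterexamples with $\ell\to\infty$ and $r\to0$. For each
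neighbor $\tilde x$, Gronwall's inequality bounds $(\tilde x-x)/r$ on
$[-\ell L,0]$ independently of $\ell$ and $r$, with at most exponential
growth afterwards. By the Arzel\`a-Ascoli theorem these quotients converge
locally uniformly, along a subsequence, to solutions of Eq.~(\ref{var}) that
are bounded in the past. Equality of $M$ and of the labels puts the limits in
$V_j=V$. This contradicts the bound $N$ and proves the claim.

There are thus $\ell$, $r_0$ and a {\it good} event of probability above
$1-4\epsilon$ on which the label is one of those chosen and the claim holds
for all $r\le r_0$.

We also need a bound outside this event. A family of solutions with the same
$I$, whose states have diameter at most $r$, splits into at most $e^{c_0L}$
families with that property a time $L$ later. Here $c_0$ depends only on $K$
and $\tau$. Indeed, after any step of length between $2\tau$ and $4\tau$, the
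differences divided by $r$ have uniformly bounded and uniformly Lipschitz
histories, so each such step needs a bounded number of pieces.

Now fix $M$ and $r\le r_0$. Divide the realizations into finitely many cells,
each of diameter at most $r$ at the times $-\ell L,\dots,0$. At step
$i=0,1,\dots$, separate in each cell the realizations whose shift by $iL$ is
not good, and sort the others by the label of that shift. Each good part
splits into at most $N$ cells of diameter at most $r$ at time $(i+1)L$. The
remaining part splits into at most $e^{c_0L}$. By the ergodic theorem, with
probability tending to one, at most $4\epsilon m$ of the first $m$ steps are
not good. Such realizations occupy at most
\[
{\rm const}\cdot(2n_1N)^m e^{4\epsilon c_0Lm}
\]
cells. Two members of a cell differ by $O(r)$ throughout $[0,mL]$.

Take a finite partition obtained by quantizing finitely many values of $x$,
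with boundaries of probability zero. The fraction of steps that a typical
orbit spends within $O(r)$ of a boundary tends to zero with $r$. The typical
members of one cell therefore have at most $e^{m\gamma(r)}$ symbolic names of
length $m$, where $\gamma(r)\to0$ as $r\to0$. Apply the conditional
Shannon-McMillan theorem, let $r\to0$, and take the supremum over these
partitions, which generate together with $M$. We obtain
$h(x|M)\le\Lambda+2\epsilon+4c_0\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Fix a typical realization with the properties in Lemma 2. Put
$\beta=g_1(y,y_\sigma)$, $B=g_2(y,y_\sigma)$ and $C=\alpha-\beta$.
Linearizing Eq.~(\ref{rel}) gives, for all $v\in V$,
\begin{equation}
Cv+Av_\tau=Bv_\sigma,\qquad\hbox{so that}\qquad
\dot v=\beta v+Bv_\sigma . \label{R1}
\end{equation}
By Lemma 1(d), $A$ vanishes on no interval. By Eq.~(\ref{R1}) and
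Lemma 1(c), neither does $B$. We work on the open dense set of times at which
$A$ and $B$ are nonzero and Lemma 1(c) applies, for each of the finitely many
translates used. Since $B_\tau v_{\tau+\sigma}=C_\tau v_\tau+A_\tau v_{2\tau}$,
the values $v,v_\tau,v_{\tau+\sigma}$ can be prescribed freely there, while
$v_\sigma$ is determined by the first two.

Differentiate the first relation in (\ref{R1}) in time, using
\[
\dot v=\alpha v+Av_\tau,\qquad
\dot v_\tau=\beta_\tau v_\tau+B_\tau v_{\tau+\sigma},\qquad
\dot v_\sigma=\alpha_\sigma v_\sigma+A_\sigma v_{\tau+\sigma}.
\]
The coefficient of $v_{\tau+\sigma}$ must vanish, so
\begin{equation}
AB_\tau=BA_\sigma . \label{R2}
\end{equation}
Let $\phi=\log|f_2|$. Let $(P,Q)$ be the gradient of $\phi$ at $(x,x_\tau)$,
and $(\tilde P,\tilde Q)$ that of $\log|g_2|$ at $(y,y_\sigma)$. Linearizing
Eq.~(\ref{R2}) gives
\[
(P-\tilde P)v+(Q+\tilde P_\tau)v_\tau
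+(\tilde Q_\tau-Q_\sigma)v_{\tau+\sigma}=(\tilde Q+P_\sigma)v_\sigma .
\]
Define $\chi(t)=Q(t+\tau)+P(t)$. The coefficient of $v_{\tau+\sigma}$ yields
\begin{equation}
\tilde Q_\tau=Q_\sigma,\qquad\hbox{hence}\qquad
\tilde Q+P_\sigma=\chi_\sigma . \label{R3}
\end{equation}
With Eq.~(\ref{R1}), the other two coefficients yield
\begin{equation}
(P-\tilde P)B=\chi_\sigma C,\qquad
(Q+\tilde P_\tau)B=\chi_\sigma A . \label{R4}
\end{equation}

We shall use the following fact twice. If $\phi_{12}$ vanishes on an open
set, then by analyticity $f_2(u,w)=p(u)q(w)$ on $X\times X$. By (F1), $p$ has
no zero, and by (F2), $q$ has one. In this case $\chi=H(x)$, where the
meromorphic function
\begin{equation}
H=p'/p+q'/q\quad\hbox{has a pole in }X. \label{pole}
\end{equation}

{\it First, $C\equiv0$.} Suppose that $C\ne0$ on an interval of the times
considered. At any one of them choose an element of $V$ with the values
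\[
v=B,\qquad v_\tau=v_{\tau+\sigma}=0,\qquad\hbox{and thus}\quad v_\sigma=C .
\]
The quantities $\tilde P_\tau$ and $\tilde Q_\tau$ depend only on $y_\tau$
and $y_{\tau+\sigma}$, so their derivatives in this direction vanish.
Linearizing $\tilde Q_\tau=Q_\sigma$ gives
$C\phi_{12}(x_\sigma,x_{\tau+\sigma})=0$. By Lemma 1(d), $\phi_{12}\equiv0$.
So (\ref{pole}) holds, and $Q$ depends only on $x_\tau$.

Now linearize the second relation in (\ref{R4}) in the same direction:
\[
\chi_\sigma A\,(\tilde PB+\tilde QC)=H'(x_\sigma)CA+\chi_\sigma APB .
\]
The first relation in (\ref{R4}) and Eq.~(\ref{R3}) reduce this to
\[
H'(x_\sigma)=\chi_\sigma(\tilde Q-\chi_\sigma)=-H(x_\sigma)P_\sigma .
\]
By Lemma 1(d), $(pH)'\equiv0$. This contradicts (\ref{pole}).

{\it Second, $\sigma=\tau$.} Since $C\equiv0$, Eq.~(\ref{R4}) gives
$P=\tilde P$ and $\chi_\tau B=\chi_\sigma A$. Equation~(\ref{R1}) becomes
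\begin{equation}
\chi_\tau v_\tau=\chi_\sigma v_\sigma . \label{per}
\end{equation}
The function $\chi$ is defined and nonzero on an open dense set. For if it
vanished on an interval, Lemma 1(d) would give
$\phi_2(u,w)+\phi_1(w,z)\equiv0$. Then $\phi_{12}\equiv0$ and $H\equiv0$,
contrary to (\ref{pole}).

Suppose that $\delta=|\sigma-\tau|>0$. Iterating Eq.~(\ref{per}) gives
\[
\chi(t)v(t)=\chi(t-n\delta)v(t-n\delta)
\]
on a dense set of times, and by continuity wherever both sides are defined.
By Poincar\'e recurrence, almost surely every rational $t$ at which $\chi$ is
defined has $\chi(t-n\delta)\to\chi(t)$ along some sequence $n\to\infty$.
Hence $|v(t)|\le\sup_{r\le0}|v(r)|$ for a dense set of $t$, and so for all
$t$. This is impossible, because $V$ contains an unbounded function.

{\it Third, $\eta$ is constant.} With $\sigma=\tau$ and $C\equiv0$,
Eq.~(\ref{R1}) gives $A=B$. Thus
\begin{equation}
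\nabla g(y,y_\tau)=\nabla f(x,x_\tau) \label{grad}
\end{equation}
at all times. Linearizing shows that the two Hessians agree as well.
Differentiating Eq.~(\ref{grad}) in time then shows that the Hessian of $f$
at $(x,x_\tau)$ annihilates $(\dot\eta,\dot\eta_\tau)$. By Lemma 1(d) it does
so at every point of $X\times X$. By (F3), all such vectors lie on one line
other than the diagonals. So $\mu\dot\eta=\nu\dot\eta_\tau$ for constants with
$|\mu|\ne|\nu|$. Taking the supremum of the absolute values over time gives
$\dot\eta\equiv0$.

By ergodicity, Eq.~(\ref{grad}) holds almost surely and $\eta$ is a nonrandom
constant. Since $\psi$ is increasing, $I-J$ always has the sign of $\eta$.
Equal means therefore force $\eta=0$ and $J=I$. Equation~(\ref{rel}) now
reads $(g-f)(x,x_\tau)=(k-\kappa)I$, and its left side is constant in time by
Eq.~(\ref{grad}). As $I$ is not constant, $\kappa=k$ and both sides vanish.
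\end{proof}

For sums of sinusoids, the kind of message tested in Ref.~\cite{zl}, a finite
noiseless record already determines the message. In this case the sequence
$(x_{n\tau})_{n\ge0}$ solves an analytic ordinary differential equation in
the space of bounded sequences, so $x$ is analytic in time (compare
Ref.~\cite{nuss}). Suppose that an analytic $g$ and a finite sum of sinusoids
$J$ satisfy Eq.~(\ref{trial}) on one time interval, however short. Then they
satisfy it for all time. Apply Theorem 2 with $\hat s=s$, with $\mathcal K$
consisting of the two keys, and with $\mathcal C$ the closure of the
translates of $I$ and $J$. It shows that $J-I$ has zero mean square, and
hence $J=I$.

As an illustration we take the Mackey-Glass system~\cite{mg},
\begin{equation}
f(u,w)=-bu+aF(w),\qquad F(w)=\frac{w}{1+w^{10}},\qquad a,b>0 .
\end{equation}
Since $F$ has its maximum at a point $u_*>0$, (F1) and (F2) hold in both
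schemes. In Scheme I, (F3) holds because $F''\not\equiv0$. In Scheme II the
first row of the Hessian is $ae^{-u}(F_*,-F_*')$ with $F_*(w)=F(e^w)$, and
(F3) holds because $F_*$ is not an exponential.

In Scheme I, comparing a solution of Eq.~(\ref{var}) with $e^{\lambda t}$
gives $\lambda_1\le\lambda$ whenever $\lambda\ge0$ and
$a\sup|F'|\,e^{-\lambda\tau}\le b$. For every message, therefore,
\begin{equation}
\Lambda\le\frac2\tau\,\log^+\frac{a\sup|F'|}{b}. \label{weak}
\end{equation}
At a given positive entropy rate, a long enough delay thus guarantees
(\ref{H}). The next statement shows that our hypotheses can be met without
any appeal to Pesin's formula.

\begin{proposition}
Fix $b>0$ and $k\ne0$. For every large $a$ there is a smooth nonconstant
message of period $2$ such that, for every odd integer $\tau\ge1$, Scheme I
has a stationary ergodic solution with $h(x|I)\ge\frac12\log2$. By
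{\rm (\ref{weak})}, condition {\rm (\ref{H})} holds for all large odd $\tau$.
\end{proposition}

\begin{proof}
Put $w_0=F(u_*)/2$ and
\[
\Phi(\zeta)=\int_0^1e^{-b(1-\theta)}
\big[F(u_*+\zeta e^{-b\theta})-w_0\big]d\theta .
\]
This function is positive at 0 and negative for large $|\zeta|$. Choose
$0<r_1<r_2$ with $\Phi(\pm r_1)>0>\Phi(\pm r_2)$. Take $a$ so large that
$a|\Phi|>2r_2+1$ at these four points. Let the pair of functions $(\xi,w)$
have period 2 and equal $(D,w_0)$ on $(0,1)$ and $(u_*,0)$ on $(1,2)$, with
the jumps smoothed over short intervals. For the message
$kI=\dot\xi+b\xi-aw$, the variable $z=x-\xi$ obeys
\[
\dot z=-bz+a\big[F(\xi_\tau+z_\tau)-w\big].
\]

Let $\tau=2m-1$. Prescribe signs $\varepsilon_n$ and values
$\zeta_n\in\varepsilon_n[r_1,r_2]$ for $0\le n\le n_0$. Integrate from a zero
history, resetting $z$ to $\zeta_n$ at each time $2n+1$. Then $z$ is bounded
independently of $D$, $m$ and the smoothing. As $D$ grows and the smoothing
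intervals shrink, $z(2n+1+\theta)$ tends to $\zeta_ne^{-b\theta}$ for
$0<\theta<1$, uniformly in all the choices. So we can fix $D$ and the
smoothing such that, for $n\ge m$, the mismatch at the $n$th reset is within
1 of
\[
a\Phi(\zeta_{n-m})+e^{-2b}\zeta_{n-1}-\zeta_n .
\]
The mismatch then has opposite signs at the two ends of the interval for
$\zeta_{n-m}$. With the last $m$ values fixed, the Poincar\'e-Miranda theorem
gives $\zeta_0,\dots,\zeta_{n_0-m}$ for which all these mismatches vanish.

Shifting time and letting $n_0\to\infty$, we obtain for every two-sided
sequence of signs a bounded solution with
$z(2n+1)\in\varepsilon_n[r_1,r_2]$ for all $n$. These solutions form a compact
set, on which the shift by 2 has the full shift on two symbols as a factor.
Lift the uniform Bernoulli measure to an ergodic measure on this set and
average over the phase of the message. The resulting process has entropy at
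least $\frac12\log2$ per unit time, and the message has entropy zero.
\end{proof}

The limits of these results should be stated. For $a=0.2$, $b=0.1$ and
$\tau=300$, the values used in Ref.~\cite{zl}, about 15 positive exponents
have been reported numerically for the unmodulated system~\cite{ml,zl}. This
supports (\ref{H}) at those values but does not prove it. Some chaos is
necessary for the argument: if $s$ has zero entropy, all the linear receivers
mentioned after Eq.~(\ref{trial}) return signals of zero entropy. We leave
open carriers with only one or two positive exponents, and analog messages
that have no clock of entropy below $\Delta$. Theorem 2 gives no rate of
convergence, and we make no claim about the cost of the nonconvex search in
step (3).

In summary, the signal sent by a sufficiently hyperchaotic scalar time-delay
transmitter determines the message and the key, for sums of sinusoids and for
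digital messages, in both masking schemes. A least-squares fit of the message
together with the equation recovers both with vanishing error. The
conditions $|I|\ll|x|$, $|\dot I|\ll|kI|$ and $|\dot x|\ll|kx|$ of
Ref.~\cite{zl} are not needed.

Additional positive Lyapunov exponents therefore do not make the
transmitted signal ambiguous. By Theorem 1, every stationary decoding that is
wrong by more than the trivial constant has entropy at least $\Delta$. Under
Pesin's formula $\Delta=\sum_{i\ge3}\lambda_i^+$, so each positive exponent
beyond the second enlarges the class of messages that are exposed.

\end{document}
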